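# How far the large scales can reach into the inertial range: exact solutions and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing the large scales of a turbulent velocity record is known to weaken the third-order structure function well inside the inertial range. We determine how large this effect can be for solutions of the equations of motion. We construct homogeneous, isotropic and spatially ergodic solutions of the forced Navier–Stokes equations that obey the 4/5 law at arbitrarily high Reynolds number. In them, a high-pass filter suppresses the odd moments throughout the inertial range and leaves the even moments intact. The filtered third moment can also be made any prescribed multiple of the unfiltered one. If the absolute moments obey Kolmogorov scaling, the effect is known to decay at least as the 2/3 power of the scale ratio. We show by exact Euler solutions that this exponent is attained, as is every exponent between 2/3 and 2.

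PACS Numbers: 47.27.Ak, 47.27.Jv

## I. Introduction

Let $u$ be the component of the velocity $\mathbf u$ along a unit vector $\mathbf n$. Write $\Delta u_r=u(\mathbf x+r\mathbf n)-u(\mathbf x)$ and $S_p(r)=\langle\Delta u_r^p\rangle$. From the energy balance of isotropic turbulence, Kolmogorov$^{1}$ obtained

$$S_3(r)=-\tfrac45\langle\varepsilon\rangle r, \tag{1}$$

where $\langle\varepsilon\rangle$ is the mean dissipation rate. The relation has since been proved under very weak hypotheses.$^{2}$ By the inertial range we mean the range of $r$ in which it holds.

Equation (1) is commonly read as evidence of a stepwise cascade. Sreenivasan, Dhruva and San Gil$^{3}$ tested this reading in the atmospheric surface layer. They split the signal at a scale $r_f$ into a coarse part $u^<$ and a fine part $u^>$, and measured $S_p^>=\langle(\Delta u_r^>)^p\rangle$. The third moment was reduced as far as two decades below $r_f$, while the flatness hardly changed. Most of the missing amount was found in the mixed term

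$$M(r)=3\langle(\Delta u_r^>)^2\,\Delta u_r^<\rangle . \tag{2}$$

They inferred that the transfer of energy is significantly nonlocal. All their data came from shear flows, and the isotropic case was left open.

Later experiments and simulations also found an imprint of the large scales.$^{4,5}$ The best rigorous result known to us is the locality theorem of Eyink,$^{6}$ developed in Refs. 7 and 8. If the *absolute* third moment is at most of order $\langle\varepsilon\rangle r$, his argument gives

$$|S_3-S_3^>|\le C\langle\varepsilon\rangle\, r\,(r/r_f)^{2/3}. \tag{3}$$

For the corresponding part of the energy flux, Kraichnan's closure$^{9}$ predicts the exponent 4/3. Eyink and Aluie$^{7}$ attribute the difference to cancellations on averaging. Examples with strong nonlocal interactions have been constructed as instantaneous velocity fields,$^{8,10}$ but these are not required to obey any dynamics. For a passive scalar in a smooth flow, the analogue of Eq. (1) is known to hold without a local cascade.$^{11}$

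Two questions thus remain. Do the equations of motion, together with isotropy and Eq. (1), force the effect to die out as $r/r_f\to0$? And under Kolmogorov scaling, do they force it to die out faster than in Eq. (3)?

Our principal conclusion is that both answers are negative. The effect found in Ref. 3 can be total, in isotropic flow and at unlimited scale separation. Under Kolmogorov scaling, the exponent 2/3 is optimal. Section II describes the flows and the filter, Sec. III contains the results and their proofs, and Sec. IV discusses their meaning and limitations.

## II. The flows and the filter

We use two families of flows. Units are chosen so that the large-scale length and velocity are of order unity. Constants $C$, $c>0$ and those implied by $O(\cdot)$ never depend on the viscosity $\nu$ or on $r$.

**The viscous flows.** The building block is a packet of short waves whose amplification by a large-scale strain balances their viscous decay. The mechanism is that of Kelvin waves on a linear flow and of the elliptical instability.$^{12-14}$ Forced solutions whose dissipation stays finite as $\nu\to0$ are already known,$^{15,16}$ and we do not claim that property as new.

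Write $\mathbf x=(x_1,x_2,z)$ and put

$$\mathbf e=(\cos t,\sin t,0),\quad \mathbf e^\perp=(-\sin t,\cos t,0),\quad y_1=\mathbf x\cdot\mathbf e,\quad y_2=\mathbf x\cdot\mathbf e^\perp .$$

Let $\mathbf U$ be any smooth solenoidal field that is $2\pi$-periodic in time, is supported in a ball $|\mathbf x|<\ell$, and near the origin equals the rotating shear

$$\mathbf U=(y_2-y_1)(\mathbf e+\mathbf e^\perp). \tag{4}$$

One such field is obtained by cutting off the stream function $-(y_2-y_1)^2/2$. Where Eq. (4) holds, the operator $D=\partial_t+\mathbf U\cdot\nabla$ satisfies

$$Dy_1=2y_2-y_1,\quad Dy_2=y_2-2y_1,\quad Dz=0,\quad D\mathbf e+\mathbf e\cdot\nabla\mathbf U=-\mathbf e. \tag{5}$$

Hence the positive definite form $Q=y_1^2-y_1y_2+y_2^2+z^2$ obeys $DQ=0$. Let $a\not\equiv0$ be a smooth function of $Q$, with support so small that Eq. (4) holds on a neighbourhood of it. Then $Da=0$.

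Put $\lambda=\nu^{1/2}\le1$, which will be of the order of the Taylor microscale. With $a'=\mathbf e\cdot\nabla a$ and $\phi=z/\lambda+\phi_0$, define the solenoidal wave

$$\mathbf w=\lambda\big[\partial_z(a\sin\phi)\,\mathbf e-a'\sin\phi\;\mathbf e_z\big]=a\cos\phi\;\mathbf e+O(\lambda). \tag{6}$$

From Eq. (5), together with $D\phi=0$ and $\mathbf w\cdot\nabla\phi=-a'\sin\phi$, we find

$$\begin{aligned}
D\mathbf w+\mathbf w\cdot\nabla\mathbf U&=-a\cos\phi\;\mathbf e+O(\lambda),\\
-\nu\nabla^2\mathbf w&=a\cos\phi\;\mathbf e+O(\lambda),\\
\mathbf w\cdot\nabla\mathbf w&=aa'(\cos^2\phi+\sin^2\phi)\,\mathbf e+O(\lambda).
\end{aligned}$$

All oscillations of order unity cancel in the sum. Therefore $\mathbf U+\mathbf w$ solves the Navier–Stokes equations exactly, with constant pressure and with the force

$$\mathbf f_\nu=\mathbf f+O(\lambda),\qquad \mathbf f=\partial_t\mathbf U+\mathbf U\cdot\nabla\mathbf U+aa'\mathbf e. \tag{7}$$

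The force $\mathbf f$ is smooth and independent of $\nu$. The remainder is $\lambda$ times a trigonometric polynomial in $\phi$ with uniformly smooth coefficients. Thus $\mathbf f_\nu$ is uniformly Lipschitz, and it converges to $\mathbf f$ in every Hölder norm of exponent below one, as do the forces of Ref. 16.

To fill space, take a Poisson process and delete every point that has a neighbour within the distance $2\ell+1$ (Matérn's hard-core process). Centre a copy of the solution, called a cell, at each remaining point. Give each cell an orientation in $O(3)$, a time shift and a phase $\phi_0$, all independent and uniformly distributed.

The cells do not overlap, so their sum is again an exact solution. It is homogeneous, isotropic, stationary, and bounded uniformly in $\nu$. It has a finite range of dependence, so averages along a single line in a single realization equal ensemble averages almost surely.

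For a quantity belonging to one cell, $\langle\cdot\rangle$ is the number density of cells times the integral over $\mathbf x$, averaged over $t$, $\phi_0$ and $\mathbf n$. Since $\nu|\nabla\mathbf u|^2=a^2\sin^2\phi+O(\lambda)$,

$$\langle\varepsilon\rangle=\tfrac12\langle a^2\rangle+O(\lambda). \tag{8}$$

**The inviscid flows.** These are steady and independent of $z$. A *circular vortex* is a field $(-\partial_2\psi,\partial_1\psi,0)$, where $\psi(x_1,x_2)$ is smooth, compactly supported and radial about some point. Let $\mathbf v$ consist of disjoint copies of one circular vortex on a square lattice. Let $\chi(x_1,x_2)\not\equiv0$ be smooth, with the same periodicity, and supported at a positive distance from the vortices.

Given $0<\zeta\le\theta<2$, let $W$ be a centred stationary Gaussian field on the plane with covariance

$$B(\mathbf h)=\exp\!\big[-(h_1^2+h_2^2)^{\zeta/2}\big]+\exp\!\big[-|h_1|^{\theta}\big]. \tag{9}$$

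Both terms are characteristic functions of stable laws, so $W$ exists. It is continuous by Kolmogorov's criterion. Set

$$\mathbf u=\mathbf v+\chi W\,\mathbf e_z. \tag{10}$$

This field is solenoidal. Its two parts have disjoint supports and do not depend on $z$, so $\nabla\cdot(\mathbf u\otimes\mathbf u)=\mathbf v\cdot\nabla\mathbf v$, which is a gradient. Hence Eq. (10) is a steady weak solution of the unforced Euler equations. A uniformly random translation and orientation make the ensemble homogeneous and isotropic.

**The filter.** As in Ref. 3, we use a Butterworth filter of order $m\ge2$ applied forward and backward. The experiment used $m=2$ and $m=5$. The coarse part $u^<$ is obtained with the Fourier multiplier

$$g(r_f\,\mathbf k\cdot\mathbf n),\qquad g(s)=\big[1+(s/2\pi)^{2m}\big]^{-1}, \tag{11}$$

and $u^>=u-u^<$. This filters along the line of measurement. Everything below holds equally for the three-dimensional filter $g(r_f|\mathbf k|)$.

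Write $\partial=\mathbf n\cdot\nabla$ and $u^<=G*u$. The line kernel $G_1(s)$ is a sum of damped exponentials in $|s|$ and has $2m-2$ continuous derivatives. The three-dimensional kernel is $-G_1'(s)/2\pi s$, with $s=|\mathbf x|$. In both cases, for $j=0,1,2$ and $d\ge0$,

$$\int_{|\mathbf y|\ge d}|\partial^jG|\le C r_f^{-j}e^{-cd/r_f}. \tag{12}$$

Since $1-g=(s/2\pi)^{2m}g$, every smooth function $\Phi$ with bounded derivatives also satisfies

$$|\Phi^>|\le Cr_f^{2m}\sup|\nabla^{2m}\Phi|. \tag{13}$$

We need one further property: the filter spreads the strain of a vortex beyond the vortex itself. Let $\oint$ denote the average over $\mathbf n$.

**Lemma.** *Fix $r_f$, and let $P(\mathbf n)=|n_1|^\theta n_3^{2j}$ with $\theta>0$ and $j=0$ or $1$. There is a circular vortex $\mathbf v$, vanishing near the $z$-axis, for which*

$$F(\mathbf x)=\oint P(\mathbf n)\,\partial v^<(\mathbf x)$$

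*is nonzero at the origin. This remains true if $\psi$ is cut off smoothly at large $|z|$, or is repeated on a lattice of large period.*

*Proof.* For a planar wavevector $\mathbf k$ put $\mathbf k^\perp=(-k_2,k_1)$. Then $F=-\kappa*\psi$, where the distribution $\kappa$ has the Fourier transform

$$\mu(\mathbf k)=\oint P(\mathbf n)\,(\mathbf k\cdot\mathbf n)(\mathbf k^\perp\cdot\mathbf n)\,g. \tag{14}$$

The function $\mu$ is bounded. Indeed, $|\mu|\le r_f^{-2}\int_0^\infty sg(s)\,ds$ for the line filter, and $|\mu|\le r_f^{-2}\sup s^2g(s)$ for the other.

Suppose that $F(0)=0$ for every admissible vortex. Taking for $\psi$ translates of a shrinking radial mollifier shows that $\kappa$ vanishes away from the origin. Then $\mu$ is a polynomial, and being bounded it equals $\mu(0)=0$. But symmetrizing in $n_1$ and $n_2$ gives

$$\mu(1,1)=-\tfrac12\oint n_3^{2j}\big(|n_1|^\theta-|n_2|^\theta\big)\big(n_1^2-n_2^2\big)\,g<0,$$

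a contradiction. By Eq. (12), the two distant modifications change $F(0)$ by an arbitrarily small amount. ∎

## III. Analytical results

### A. The third-order structure function

**Theorem 1.** *For the viscous flows, and for $\lambda\le r\le r_f\le1$,*

$$S_3=-\tfrac45\langle\varepsilon\rangle r\,\big[1+O\big(r+(\lambda/r)^3\big)\big], \tag{15}$$

$$|S_3^>|\le C\,r_f^{2m}\,r, \tag{16}$$

$$M=S_3+r\,O\big(r_f^{2m}+\lambda/r_f+r^2\big), \tag{17}$$

*with constants depending only on $\mathbf U$, $a$, $m$ and the arrangement of cells. Furthermore, given any $r_f\le1$ and any real number $\rho$, one can choose $\mathbf U$ and $a$ so that*

$$\lim_{r\to0}\,\lim_{\nu\to0}\,S_3^>/S_3=\rho . \tag{18}$$

The inertial range is thus $\lambda\ll r\ll1$. By Eq. (16), the fraction of $S_3$ that survives the filter is $O(r_f^{2m})$ throughout this range, however small $r/r_f$ may be. By Eq. (17), the mixed term supplies the rest.

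*Proof.* Write $\Delta u_r=X+Y$, where $X$ comes from the smooth fields of all the cells and $Y$ from their waves. Define $X^>,X^<,Y^>,Y^<$ likewise. The $X$'s are $O(r)$ and the $Y$'s are bounded. Adding $\pi$ to all the phases reverses every $Y$, leaves every $X$ unchanged, and preserves the ensemble. Terms of odd degree in the $Y$'s therefore average to zero.

We begin with the unfiltered signal. An increment with $r\le1$ involves at most one cell. Let $n_1,n_2,n_3$ be the components of $\mathbf n$ along that cell's $\mathbf e,\mathbf e^\perp,\mathbf e_z$. On the support of $a$, Eq. (4) gives

$$X=r(n_2^2-n_1^2)+O(r^2). \tag{19}$$

Since $\lambda\le r$, Eq. (6) gives

$$Y=\mathrm{Re}\,(Ze^{i\phi}),\qquad Z=a\,n_1\big(e^{irn_3/\lambda}-1\big)+O(r), \tag{20}$$

where $Z$ does not depend on $\phi_0$. Hence

$$\begin{aligned}S_3&=\langle X^3\rangle+\tfrac32\langle X|Z|^2\rangle\\&=3r\langle a^2\rangle\oint n_1^2(n_2^2-n_1^2)\Big(1-\cos\frac{rn_3}{\lambda}\Big)+O(r^2).\end{aligned} \tag{21}$$

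At fixed $n_3=s$, the azimuthal average of $n_1^2(n_2^2-n_1^2)$ is $-(1-s^2)^2/4$, and $s$ is uniform on $[-1,1]$. Therefore

$$S_3=-\tfrac38\,r\langle a^2\rangle\int_{-1}^1(1-s^2)^2\Big(1-\cos\frac{rs}{\lambda}\Big)ds+O(r^2).$$

The non-oscillating part of the integral is $16/15$. Three integrations by parts show that the rest is $O((\lambda/r)^3)$. With Eq. (8), this proves Eq. (15).

For the filtered signal, Eq. (13) applied to $\partial U$ gives

$$|X^>|\le C\,r\,r_f^{2m}. \tag{22}$$

Since $S_3^>=\langle(X^>)^3\rangle+3\langle X^>(Y^>)^2\rangle$, Eq. (16) follows.

We next show that the filter leaves the waves almost untouched. Consider the contribution to $w^<(\mathbf x)$ of a cell at distance $d$ from $\mathbf x$. By Eq. (12) it is at most $Ce^{-cd}$. We may also write $e^{i\phi}=-(\lambda/n_3)^2\partial^2e^{i\phi}$ and integrate by parts twice along $\mathbf n$. The contribution is thus at most

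$$Ce^{-cd}\min\big\{1,\ (\lambda/r_fn_3)^2\big\}.$$

The average of the minimum over the orientation of the cell is at most $2\lambda/r_f$. The sum of $e^{-cd}$ over the cells is bounded, because they do not overlap. So

$$\langle|Y^<|\rangle\le C\lambda/r_f. \tag{23}$$

Now

$$M=3\big\langle (X^>)^2X^<+X^<(Y^>)^2+2X^>Y^>Y^<\big\rangle .$$

By Eqs. (22) and (23), this equals $3\langle XY^2\rangle+r\,O(r_f^{2m}+\lambda/r_f)$. Since $S_3=3\langle XY^2\rangle+O(r^3)$, we obtain Eq. (17).

It remains to prove Eq. (18). By Eq. (23),

$$S_3^>=3\langle X^>Y^2\rangle+O(r^3+r\lambda/r_f).$$

Only one cell contributes to $Y$. The contributions of the other cells to $X^>$ vanish on averaging over their orientations, because the rotational average of a smooth solenoidal field is radial and solenoidal, and hence zero. We may therefore repeat the step leading to Eq. (21) with $X^>=r\,\partial U^>+O(r^2)$, where $\mathbf U$ is the field of a single cell. The Riemann–Lebesgue lemma removes the cosine, and leaves

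$$\lim_{r\to0}\lim_{\nu\to0}S_3^>/r=3\langle a^2n_1^2\,\partial U^>\rangle . \tag{24}$$

Take the vortex $\mathbf v$ of the Lemma for $P=n_1^2$, cut off at large $|z|$, and enlarge $\ell$ to contain it. By continuity, $\oint(\mathbf n\cdot\mathbf e(t))^2\,\partial v^<(\mathbf x)$ has a fixed sign for small $|\mathbf x|$ and $|t|$. Choose $a$ supported in this range of $\mathbf x$, away from the vortex. Choose a smooth periodic function $\tau(t)\ge0$, not identically zero, supported in this range of $t$ modulo $2\pi$.

Now replace $\mathbf U$ by $\mathbf U+\gamma\,\tau(t)\,\mathbf v$. Equation (4) still holds near the support of $a$, so Eqs. (8) and (15) are unaffected. On that support $\partial v^>=-\partial v^<$, so the right side of Eq. (24) changes by

$$-3\gamma\langle\tau a^2n_1^2\,\partial v^<\rangle .$$

The coefficient of $\gamma$ is nonzero, and so every value of $\rho$ is attained. ∎

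### B. Odd and even moments

The contrast between skewness and flatness extends to all orders.

**Theorem 2.** *For the viscous flows and each integer $p\ge2$, there is a constant $c_p>0$ such that, as $r\to0$ and $\lambda/r\to0$,*

$$S_p\sim-c_p\,r\quad(p\ \text{odd}),\qquad S_p\to c_p\quad(p\ \text{even}).$$

*For $\lambda\le r\le r_f\le1$, the filtered moments obey*

$$S_p^>=O(r\,r_f^{2m})\quad(p\ \text{odd}),\qquad S_p^>=S_p+O(r^2+\lambda/r_f)\quad(p\ \text{even}). \tag{25}$$

*Proof.* The phase average of $Y^{2j}$ is $4^{-j}\binom{2j}{j}|Z|^{2j}$. Also,

$$S_{2j}=\langle Y^{2j}\rangle+O(r^2),\qquad S_{2j+1}=(2j+1)\langle XY^{2j}\rangle+O(r^3).$$

Insert Eqs. (19) and (20). By the Riemann–Lebesgue lemma, the factor $[2-2\cos(rn_3/\lambda)]^j$ may be replaced in the limit by its positive mean value. The remaining angular averages are $\oint n_1^{2j}>0$ and $\oint n_1^{2j}(n_2^2-n_1^2)<0$. This proves the first assertion.

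For odd $p$, every surviving term of $\langle(X^>+Y^>)^p\rangle$ contains a factor $X^>$, and Eq. (22) applies. For even $p$, we have $S_p^>=\langle(Y^>)^p\rangle+O(r^2)$, and Eq. (23) applies. ∎

### C. Flows with Kolmogorov scaling

In the flows just considered, the absolute moments do not decay through the inertial range. When they do decay, the effect is limited, as Eyink's argument$^{6}$ shows.

Suppose that $\langle|\mathbf u(\mathbf x+\mathbf h)-\mathbf u(\mathbf x)|^3\rangle^{1/3}\le A|\mathbf h|^\sigma$ for all $\mathbf h$, with $0\le\sigma<1$. Since $\partial G$ has zero integral, $\partial u^<$ is an integral of increments against $\partial G$. Equation (12) then gives $\langle|\Delta u_r^<|^3\rangle^{1/3}\le CA\,r\,r_f^{\sigma-1}$. Expanding the cube and using Hölder's inequality, we get

$$|S_3-S_3^>|\le CA^3r^{3\sigma}(r/r_f)^{1-\sigma},\qquad r\le r_f. \tag{26}$$

For $\sigma=1/3$ this is Eq. (3). Put $\zeta=2\sigma$. At fixed $r_f$, Eq. (26) says that a change of order $r^{1+\theta}$ requires $\theta\ge\zeta$. We now show that, for $\theta<2$, the Euler equations and isotropy impose no further restriction.

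**Theorem 3.** *Fix $r_f$, exponents $0<\zeta\le\theta<2$, and a number $b\ne0$. The inviscid flows can be chosen so that the following hold as $r\to0$.*

*(i) For each $p\ge1$, the absolute $p$-th moments of the longitudinal and of the vector increments lie between two positive multiples of $r^{p\zeta/2}$.*

*(ii) $S_3=0$ for small $r$, and*

$$S_3-S_3^>=M+O(r^3)=b\,r^{1+\theta}\,[1+o(1)]. \tag{27}$$

*(iii) For even $p$, $\;S_p^>/S_p=1+O(r^{2-\zeta})$.*

With $\zeta=2/3$ the absolute moments have Kolmogorov scaling at every order. The choice $\theta=2/3$ then attains the exponent of Eq. (3), and $\theta=4/3$ gives that of Kraichnan. In the first case the skewness changes by an amount of order $r^{2/3}$, while the flatness changes only by $O(r^{4/3})$.

*Proof.* Take the lattice of vortices given by the Lemma for $P=|n_1|^\theta n_3^2$. Concentrate $\chi$ so close to the origin and its lattice translates that $\langle\chi^2F\rangle\ne0$. Put $w=\chi W$, $X=\Delta v_r$ and $Y=n_3\Delta w_r$, and let $E$ denote the average over $W$. At fixed $\mathbf x$ and $\mathbf n$, the quantities $X,X^>,X^<$ are deterministic and $O(r)$, while $Y,Y^>,Y^<$ are jointly Gaussian with mean zero.

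Let $\bar{\mathbf x}=\mathbf x+r\mathbf n/2$ and $\mathcal D(\mathbf h)=2[B(0)-B(\mathbf h)]$. Then

$$\begin{aligned}EY^2&=n_3^2\big[\chi(\mathbf x)\chi(\mathbf x+r\mathbf n)\,\mathcal D(r\mathbf n)+B(0)(\Delta\chi_r)^2\big]\\&=n_3^2\,\chi^2(\bar{\mathbf x})\,\mathcal D(r\mathbf n)+O(r^2).\end{aligned} \tag{28}$$

By Eq. (9), $\mathcal D(r\mathbf n)$ is $O(r^\zeta)$, and it is of exactly that order for non-vertical $\mathbf n$. Since $Y$ is Gaussian, (i) follows. For the vector increment, omit the factor $n_3$.

We claim that

$$E(Y^<)^2=O(r^2),\qquad E\,YY^<=O(r^2). \tag{29}$$

The first estimate holds because $E(\partial w^<)^2$ is bounded, by Eq. (12). For the second, put $\mathbf x_s=\mathbf x+s\mathbf n$. A translation of the integration variable gives

$$E\,w(\mathbf x_s)\,w^<(\mathbf x_{s'})=\chi(\mathbf x_s)\int\chi(\mathbf x_s-\mathbf y)\,B(\mathbf y)\,G\big(\mathbf y+(s'-s)\mathbf n\big)\,d\mathbf y ,$$

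where the integral runs along the line in the case of the line filter. The variables $s$ and $s'$ enter only through $\chi$ and $G$. By Eq. (12), the mixed derivative in $s$ and $s'$ is bounded. Integrating it over $[0,r]^2$ proves the claim.

It follows that $E(Y^>)^2=EY^2+O(r^2)$. Thus $\Delta u_r$ and $\Delta u_r^>$ are Gaussian at fixed $\mathbf x$ and $\mathbf n$, with means $O(r)$ and with variances that are $O(r^\zeta)$ and differ by $O(r^2)$. Their moments of even order $p$ differ by $O(r^{2+(p-2)\zeta/2})$, which proves (iii).

Now let $r$ be smaller than the gaps between the supports, so that $XY=0$. Then $S_3=\langle X^3\rangle$. This vanishes, because reflection in a plane through the axis of a vortex reverses its velocity. Wherever $EY^2\ne0$ we have $X^>=-X^<$. Expanding the cubes and using Eq. (29),

$$S_3^>=-3\langle X^<EY^2\rangle+O(r^3),\qquad M=3\langle X^<EY^2\rangle+O(r^3).$$

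Since $X^<=r\,\partial v^<(\bar{\mathbf x})+O(r^3)$, Eq. (28) yields

$$M=3r\oint n_3^2\,\mathcal D(r\mathbf n)\,q(\mathbf n)+O(r^3), \tag{30}$$

where $q(\mathbf n)$ is the spatial average of $\chi^2\,\partial v^<$.

Each Fourier mode of $\psi$ contributes to $q$ a multiple of $(\mathbf k\cdot\mathbf n)(\mathbf k^\perp\cdot\mathbf n)\,g$. This expression is odd under reflection of $\mathbf n$ in the vertical plane containing $\mathbf k$. So $q$ has zero mean on every circle $n_3=\text{const}$. The first term of Eq. (9) is constant on these circles, and it drops out of Eq. (30) exactly. The second term contributes $2r^\theta|n_1|^\theta+O(r^{2\theta})$ to $\mathcal D$. Hence

$$M=6\langle\chi^2F\rangle\,r^{1+\theta}+O(r^{1+2\theta}+r^3).$$

The coefficient is nonzero and linear in $\mathbf v$, so multiplying $\mathbf v$ by a constant makes it equal to $b$. ∎

These steady flows dissipate no energy. The bound can also be attained in the presence of the 4/5 law, with exponents arbitrarily close to Kolmogorov's.

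**Corollary.** *For every $r_f$ and every $0<\zeta<2/3$, there is a homogeneous isotropic ensemble of weak solutions of the unforced Euler equations with the following time-averaged properties as $r\to0$. The absolute moments scale as $r^{p\zeta/2}$, Eq. (1) holds asymptotically with a mean rate of energy loss $\langle\varepsilon\rangle>0$, and*

$$S_3^>/S_3=1-c\,(r/r_f)^{\zeta}\,[1+o(1)],\qquad c>0. \tag{31}$$

*Proof.* We use two published theorems.

Buckmaster, De Lellis, Székelyhidi and Vicol,$^{17}$ building on Isett's work,$^{18}$ proved the following. For any $0<\beta<1/3$ and any smooth positive function on $[0,T]$, there is a $C^\beta$ weak Euler solution on the three-torus whose kinetic energy is that function.

Novack$^{19}$ (Theorem 1) proved that, for a weak Euler solution in $L^3_{t,x}\cap C_tL^2_x$, the quantity $r^{-1}\oint\Delta u_r^3$ converges in distributions to $-4/5$ times the defect in the local energy balance.

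Choose $\zeta/2<\beta<1/3$ and a linearly decreasing energy. Randomize the position and orientation of the solution, and average in time with a smooth nonnegative weight supported in $(0,T)$. The resulting ensemble obeys Eq. (1) as $r\to0$. Its absolute moments are $O(r^{p\beta})$. By Eq. (26), it has $S_3-S_3^>=O(r^{1+2\beta})=o(r^{1+\zeta})$.

Mix it, with equal probabilities, with the ensemble of Theorem 3 for $\theta=\zeta$ and $b<0$. The first component supplies all of $S_3$. The second dominates the absolute moments and $S_3-S_3^>$. This gives Eq. (31). ∎

## IV. Discussion and conclusion

Reference 3 reported that filtering weakens the odd moments, that it spares the even ones, and that the mixed term makes up the difference. Theorems 1 and 2 exhibit all three features in exact Navier–Stokes solutions. The effect there extends over an inertial range of unlimited width, and the statistics are isotropic. Finite dissipation and the 4/5 law therefore do not imply a local cascade. In particular, the hypothesis on the absolute moment in the locality theorem cannot be replaced by Eq. (1).

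With that hypothesis, Theorem 3 shows that the exponent in Eq. (26) is the true limit for solutions of the Euler equations. The faster decay predicted by closure cannot be deduced from those equations, isotropy and Kolmogorov scaling alone.

The two families also show that the mixed term can have quite different origins. In the viscous flows it represents real straining, since the large scales do work on the waves at the mean rate $a^2/2$. In the inviscid flows the vortices and the jets never touch, and the mixed term arises only because the filter spreads the strain of the one over the other. A measurement of $M$ is thus not by itself proof of nonlocal transfer.

A similar caution applies to the idea, discussed in Ref. 3, that the flux is a small difference of large opposing parts. Taking $|\rho|$ large in Eq. (18) produces just such a decomposition of $S_3$. Yet the phase-averaged transfer to the waves is, to leading order, nonnegative at every point.

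These results establish what the equations permit, and they do not determine what natural turbulence selects. We make no claim that the solutions are stable. The viscous flows have a gap in their spectrum, and their force has a small-scale part of size $\nu^{1/2}$. The inviscid ensembles are not ergodic. At exactly $\zeta=2/3$, we have proved sharpness only for flows without dissipation.

The reductions quoted in Ref. 3 are about one half at one decade below $r_f$ and about one tenth at two decades. They correspond to $\theta\approx0.7$, close to the extreme value permitted, although two points cannot fix an exponent. A measurement of $S_3-S_3^>$ together with $\langle|\Delta u_r|^3\rangle$ would show whether real turbulence attains the limit.
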